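# Exact threshold for nonlinear quantum Landau damping in dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Landau damping of a finite amplitude Bogoliubov wave in a dipolar condensate with a small thermal fraction $\varepsilon$. The model is the nonlinear wave-kinetic equation, including quantum fluctuations. We prove that, over any fixed number of linear damping times $1/\gamma$, the wave follows a universal envelope with relative error $O(\varepsilon)$, and we determine the long time behaviour of this envelope. If the initial amplitude $V_*$ of the wave potential is below $\hbar\gamma$, the envelope decays as $t^{-3/2}\exp[-(\gamma-V_*/\hbar)t]$. If it is above, damping stops and the envelope tends to exactly $V_*-\hbar\gamma$, although no atoms are trapped. For a kinetically unstable cloud, a small seed evolves into a periodic train of pulses of height $2\hbar\gamma$.

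## I. INTRODUCTION

Dipolar forces make the excitation spectrum of a Bose-Einstein condensate (BEC) anisotropic, and can produce rotons [1]. At finite temperature these excitations lose energy to resonant thermal atoms [2,3]. Mendonça, Terças and Gammal [4] derived the corresponding quantum Landau rate from a wave-kinetic (WK) equation with dipolar interactions and quantum fluctuations. Their theory is linear. They associated nonlinear corrections with atom trapping, and left nonlinear damping open.

Rigorous results on quantum Landau damping concern the linearized equation [5], or sufficiently small localized perturbations [6,7]. They do not locate the amplitude at which damping fails. In classical plasmas, trapping stops the damping of large waves [8], and the threshold has been studied by bifurcation arguments, statistical mechanics and simulation [9]. In quantum plasmas, trapping can be suppressed [10], and finite amplitude dispersion relations have been proposed [11]. The closest work to ours is that of Brodin, Zamanian and Mendonça [12]. They solved a simplified Wigner system numerically, and found a modified bounce frequency and amplitude oscillations without trapped particles. To our knowledge, the threshold, the nonlinear rate and the surviving amplitude have not been obtained exactly.

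Here we obtain all three, in the limit of a dilute thermal cloud. The main step is an error bound that reduces the full WK equation to a wave coupled to a continuum of two-level atoms.

Formal two-level reductions are familiar from the quantum free-electron laser [13]. The reduced system is a flat band version of the mean field Dicke model, whose Lax vector is known [14]. The rule that complex roots of the squared Lax vector select a vanishing, constant or elliptic final state comes from the theory of superconducting quenches [15,16]. We do not assume that rule, but prove what we need, with rates, using a phase function of the type introduced in [17].

Sections II and III describe the model and its linear modes. The envelope equations are justified in section IV and analysed in section V. Section VI treats the kinetic instability and the relation with trapping, and section VII contains our conclusions.

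## II. WAVE-KINETIC EQUATION

We set $\hbar=m=1$ and consider states that depend on one coordinate $x$, with period $2\pi/k$. For a periodic function $f$, we write $f_j$ for the coefficient of $e^{ijkx}$, $\langle f\rangle$ for the mean, and $\mathcal Pf=f-\langle f\rangle$. After integration over transverse velocities, the WK equation of [4] reads

$$(\partial_t+ijkv)W_j=-i\sum_lV_l\left[W_{j-l}(v-lk/2)-W_{j-l}(v+lk/2)\right],\tag{1}$$

with $n=\int W\,dv$ and $V=\mathcal P[gn+U*n+Qn^{3/2}]$. The constant $Q$ describes the Lee-Huang-Yang correction. The even kernel $U$ contains the dipolar and finite range interactions.

We assume that the Fourier transform of $U$ is bounded, as it is for the 3D and quasi-2D dipolar potentials. The finite range term of [4], which grows as $k^2$, must therefore be taken as the long wavelength expansion of a bounded kernel.

We write $W=n_0[(1-\varepsilon)W^\psi+\varepsilon f]$. Here $W^\psi$ is the Wigner function of a condensate wave function $\psi$, with $\langle|\psi|^2\rangle=1$, and $f$ describes the cloud. Both parts move in the same potential $V$.

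Initially $f=G(v)$, where $G$ is a fixed probability density whose Fourier transform is $O((1+|\eta|)^{-3})$. This includes a Bose-Einstein distribution with negative chemical potential, with or without an additional stream. With $r=\int f\,dv-1$, the potential becomes

$$V=w\nu+Qn_0^{3/2}\,\mathcal P\left[(1+\nu)^{3/2}-1-\tfrac32\nu\right],\qquad \nu=(1-\varepsilon)(|\psi|^2-1)+\varepsilon r .\tag{2}$$

The operator $w$ multiplies the $j$-th harmonic by $w_j=n_0g'(jk)$, where $g'(k)=g+\frac32Q\sqrt{n_0}+U(k)$. The factor $3/2$, absent in [4], comes from linearizing $n^{3/2}$.

We now pass to a frame moving with a velocity $c$, to be chosen below. For the cloud we define

$$\int f_j\,e^{i\eta(v-c)}dv=\delta_{j0}G_c(\eta)+H_j(t,\eta),\qquad G_c(\eta)=\int G\,e^{i\eta(v-c)}dv .$$

Then $r_j=H_j(t,0)$, $H_{-j}(\eta)=\overline{H_j(-\eta)}$, and $H=0$ at $t=0$. Equation (1) gives

$$(\partial_t+jk\partial_\eta)H_j=2V_j\sin(jk\eta/2)\,G_c+2\sum_lV_l\sin(lk\eta/2)\,H_{j-l}.\tag{3}$$

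For the condensate we put $\psi=\langle\psi\rangle(1+\phi)$, so that $\langle\phi\rangle=0$ and

$$i\partial_t\phi=-\tfrac12\partial_x^2\phi+ic\,\partial_x\phi+(V-\langle V\phi\rangle)(1+\phi),\qquad |\psi|^2=\frac{|1+\phi|^2}{1+\langle|\phi|^2\rangle}.\tag{4}$$

No approximation has been made in (2)–(4).

## III. DISPERSION RELATION

For $\varepsilon=0$, the linear part of (4) acts on the pair $(\phi_j,\bar\phi_{-j})$ as $M_j-jkc$, where

$$M_j=\begin{pmatrix}E_j+w_j&w_j\\-w_j&-E_j-w_j\end{pmatrix},\qquad E_j=\frac{j^2k^2}{2}.$$

The eigenvalues of $M_j$ are $\pm\omega_j$, with $\omega_j^2=E_j(E_j+2w_j)$. Let $c_0=\omega_1/k$ and $\Delta=G(c_0-k/2)-G(c_0+k/2)$. We assume

$$\omega_j^2>0\quad(j\ge1),\qquad \omega_2\ne2\omega_1,\qquad w_1\ne0,\qquad\Delta\neq0 .\tag{5}$$

Thus the harmonics are stable, second harmonic generation is not resonant, and the Landau rate does not vanish. Since $w_j$ is bounded, so is $\|M_j\|/\omega_j$. The matrices $e^{-itM_j}$ are therefore bounded uniformly in $j$ and $t$.

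The forward wave is the eigenvector

$$z=\left(\frac1{\omega_1-E_1},\,-\frac1{\omega_1+E_1}\right),\qquad M_1z=\omega_1z,\qquad w_1(z_1+z_2)=1 .$$

A real potential forces this pair in the direction $(1,-1)$. Using the left eigenvector $(z_1,-z_2)$, we find

$$(1,-1)=\beta z+z',\qquad \beta=E_1w_1/\omega_1,\qquad M_1z'=-\omega_1z'.$$

The linear susceptibility of the cloud is

$$K(c)=\frac2k\int_{-\infty}^0s(\eta)\,d\eta,\qquad s(\eta)=\sin(k\eta/2)\,G_c(\eta).$$

It is Lipschitz in $c$, and $\operatorname{Im}K(c_0)=-\pi\Delta/k$. To first order in $\varepsilon$, the mode frequency is $kc-i\sigma\gamma$, with

$$kc=\omega_1+\varepsilon\beta\left[w_1\operatorname{Re}K(c_0)-1\right],\qquad \gamma=\frac{\pi\varepsilon w_1^2|\Delta|}{2c_0},\qquad\sigma=\operatorname{sign}\Delta .\tag{6}$$

We take (6) as the definition of $c$ and $\gamma$. This $\gamma$ is the modulus of the quantum Landau rate of [4]. A thermal cloud has $\sigma=1$, and an inverted one has $\sigma=-1$.

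We launch a forward wave whose potential amplitude is comparable to $\gamma$:

$$\phi(x,0)=\tfrac12V_*\left(z_1e^{ikx}+z_2e^{-ikx}\right),\qquad V_*=R\gamma,\qquad R>0 .\tag{7}$$

Below, constants are independent of $\varepsilon$, but may depend on $R$ and on the other fixed data.

## IV. ENVELOPE EQUATIONS

### A. Resonant atoms

A potential $\gamma A\cos kx$ couples velocities near $c-k/2$ to velocities near $c+k/2$, with Rabi frequency $\gamma A$. Let $\gamma\xi$ be the detuning of such a pair, $\mathbf S$ its Bloch vector, and $\tau=\gamma t$. We will justify the system

$$\partial_\tau\mathbf S=\mathbf B(\xi)\times\mathbf S,\qquad \mathbf B(\xi)=(A,0,\xi),\qquad A'=\frac\sigma\pi\int S_2\,d\xi,\tag{8}$$

with $\mathbf S=\mathbf e_3$ and $A=R$ at $\tau=0$.

The integral converges only conditionally, so we define the system by its Fourier transform. We put $S_1+iS_2=-i\int a\,e^{i\xi y}dy$ and $S_3=1+\int d\,e^{i\xi y}dy$, where

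$$\begin{aligned}&a(y,\tau)=A(\tau-y)\mathbf 1_{0<y<\tau}+b(y,\tau),\qquad(\partial_\tau+\partial_y)b=A\,d,\\&\partial_\tau d=-\tfrac12A\,[a(y)+a(-y)],\qquad A'=-\sigma J,\qquad J=A+2b(0,\tau),\end{aligned}\tag{9}$$

and $b=d=0$ at $\tau=0$. Neglecting $b$ gives the linear law $A=Re^{-\sigma\tau}$.

Integrated along characteristics, (9) is a Volterra system. Picard iteration gives a unique real solution, which exists as long as $A$ stays bounded. The functions $b$ and $d$ vanish for $|y|\ge\tau$. They are Lipschitz on bounded time intervals, because the discontinuous part of $a$ enters $d$ only through $\int_{|y|}^\tau A(s)A(s-|y|)\,ds$. Fourier transformation gives the first equation of (8), so $|\mathbf S|=1$.

Write $\mathbf S-\mathbf e_3=\int\boldsymbol\Gamma e^{i\xi y}dy$. For $\operatorname{Im}u>0$, the Lax vector is

$$\mathbf L(u,\tau)=\mathbf B(u)+\frac\sigma\pi\int\frac{\mathbf S\,d\xi}{\xi-u}=\mathbf B(u)+i\sigma\mathbf e_3+2i\sigma\int_0^\infty\boldsymbol\Gamma e^{iuy}dy .\tag{10}$$

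The last expression is entire in $u$. For $y>0$ we have $\partial_\tau\boldsymbol\Gamma=A\,\mathbf e_1\times\boldsymbol\Gamma+i\,\mathbf e_3\times\partial_y\boldsymbol\Gamma$, with boundary value $\boldsymbol\Gamma(0^+)=(-iA/2,-J/2,d(0))$. An integration by parts gives $\partial_\tau\mathbf L-\mathbf B\times\mathbf L=(A'+\sigma J)\mathbf e_1$. Hence

$$\partial_\tau\mathbf L=\mathbf B(u)\times\mathbf L,\qquad \mathbf L\cdot\mathbf L=\Lambda^2\equiv(u+i\sigma)^2+R^2,\tag{11}$$

where the dot product is bilinear.

On the imaginary axis $u=i\kappa$, we have $\mathbf L=(X,iY,iZ)$ with $X,Y,Z$ real. Since $S_1$ is odd in $\xi$ and $S_2,S_3$ are even, $(Y,Z-\kappa)$ is the Poisson integral of $\sigma(S_2,S_3)$. Together with (11), this gives

$$Y^2+(Z-\kappa)^2\le1,\qquad X^2=R^2-(\kappa+\sigma)^2+Y^2+Z^2\le R^2+4\kappa .\tag{12}$$

Next, (9) implies

$$A^2-R^2=4\sigma d(0,\tau)=-\frac{2\sigma}{\pi}\int(1-S_3)\,d\xi .$$

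Using $S_1^2\le2(1-S_3)$ and the Cauchy-Schwarz inequality in (10), we obtain $|X-A|^2\le|A^2-R^2|/2\kappa$. For $\kappa=2$, this and (12) bound $A$ uniformly in time. The solution of (9) is therefore global.

### B. Response of the cloud

Fix $T>0$ and let $t\le T/\gamma$. We use the norms

$$\|V\|_t=\sum_j\sup_{t'\le t}|V_j(t')|,\qquad \|H\|_t=\sum_j\sup_{t'\le t,\ \eta}|H_j(t',\eta)| .$$

The first is an algebra norm. Since $V_0=0$, the source term of (3) acts only on components with nonzero speed $jk$. Integration along characteristics gives

$$\|H\|_t\le\frac2k\|G_c\|_{L^1}\|V\|_t+2\int_0^t\|V\|_{t'}\|H\|_{t'}\,dt'.$$

If $\|V\|_t\le M\varepsilon$, Gronwall's inequality yields $\|H\|_t\le C\varepsilon$. The difference of two solutions obeys the same estimate, with the extra term $2t\|H\|_t\|V-\tilde V\|_t$. Hence, for two potentials of norm at most $M\varepsilon$,

$$\|r[V]-r[\tilde V]\|_t\le C\|V-\tilde V\|_t .\tag{13}$$

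We now compute the response to $V^a=\gamma A(\gamma t)\cos kx$, where $A$ solves (9). Equation (3) becomes

$$(\partial_t+jk\partial_\eta)H_j=\gamma A\left[s(\eta)(\delta_{j,1}-\delta_{j,-1})+\sin(k\eta/2)(H_{j-1}-H_{j+1})\right].\tag{14}$$

Let $y=\gamma\eta/k$ and $\varpi(\eta)=(1+|\eta|)^{-2}$. Since $s(-\eta)=-\overline{s(\eta)}$, the constant $\mu=(\gamma/k)\int s\,d\eta$ equals $i\gamma\operatorname{Im}K(c)$. The first order solution is

$$H^{(1)}=\frac\gamma k\int_{\eta-kt}^{\eta}A\!\left(\tau-y+\frac{\gamma\eta'}{k}\right)s(\eta')\,d\eta'=\mu A(\tau-y)\mathbf 1_{0<y<\tau}+e(t,\eta).$$

Because $A$ is Lipschitz and $s=O((1+|\eta|)^{-3})$, we have

$$|e|\le C\varepsilon\left[\varepsilon+\varpi(\eta)+\varpi(\eta-kt)\right],\qquad H^{(1)}(t,0)=\tfrac12\gamma KA+O(\varepsilon^2+\varepsilon\varpi(t)).$$

As an approximate solution of (14), we take

$$H_1^a=H^{(1)}+\mu b(y,\tau)=\mu a+e,\qquad H_0^a=2\mu\sin(k\eta/2)\,d(y,\tau).$$

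The component $H_{-1}^a$ is fixed by symmetry, and all the others are zero. By (9), the only terms of (14) left unbalanced are the following, and their mirror images at $j=-1,-2$:

$$\begin{aligned}j=0:&\quad\gamma A\sin(k\eta/2)\,[\bar e(t,-\eta)-e(t,\eta)],\\ j=1:&\quad-\gamma\mu A\,d\cos k\eta,\\ j=2:&\quad\gamma A\sin(k\eta/2)\,(\mu a+e).\end{aligned}$$

Let $D_j$ be their integrals along the characteristics $\eta-jkt=\text{const}$.

The terms containing $\mu$ have size $\varepsilon^2$ and oscillate at the frequency $k^2$ along these lines. Their amplitudes have bounded variation, since each line crosses the two jumps of $a$ at most once. Integration by parts shows that they contribute $O(\varepsilon^2)$.

The terms containing $e$ also contribute $O(\varepsilon^2)$, with one exception: for $j=0$, the factor $\varpi(\eta)$ is constant along the characteristic. Thus

$$D_{\pm1},\,D_{\pm2}=O(\varepsilon^2),\qquad|D_0|\le C\left[\varepsilon^2+\varepsilon\varpi(\eta)\right].$$

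The remainder $H-H^a-D$ has zero initial value. It solves (14) with the term in $s$ replaced by $\gamma A\sin(k\eta/2)(D_{j-1}-D_{j+1})$. The larger function $D_0$ feeds only the moving components $j=\pm1$, along whose characteristics $\varpi$ is integrable. This source therefore integrates to $O(\varepsilon^2)$, and Gronwall's inequality gives $\|H-H^a-D\|_t\le C\varepsilon^2$.

Setting $\eta=0$, and recalling that $r_0=0$, we conclude that

$$r_1[V^a]=\frac\gamma2\left[A\operatorname{Re}K+iJ\operatorname{Im}K\right]+O(\varepsilon^2+\varepsilon\varpi(t)),\qquad\sum_{|j|\ne1}|r_j[V^a]|=O(\varepsilon^2).\tag{15}$$

Here $K$ may be evaluated at $c_0$, since $c-c_0=O(\varepsilon)$. The reactive response stays linear, while in the dissipative response $A$ is replaced by $J$.

### C. Response of the condensate

When $\phi$ and $r$ are $O(\varepsilon)$, expansion of (2) and (4) gives $V=2w\operatorname{Re}\phi+O(\varepsilon^2)$ and

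$$i\partial_t\phi=\mathcal L\phi+\varepsilon w(r-2\operatorname{Re}\phi)+\mathcal Q(\phi)+O(\varepsilon^3).\tag{16}$$

The operator $\mathcal L$ acts as $M_j-jkc$. The map $\mathcal Q$ is bounded, quadratic and translation invariant, and its values have zero mean. It contains the nonlinear part of the quantum fluctuations.

Let $\phi^{(1)}$ have only a first harmonic, given by $(\phi_1,\bar\phi_{-1})=\frac12\gamma Az$. Then $2w\operatorname{Re}\phi^{(1)}=V^a$. By (15), the second term on the right of (16) forces this pair by $\Phi(\beta z+z')$, up to $O(\varepsilon^3+\varepsilon^2\varpi(t))$, where

$$\Phi=\tfrac12\varepsilon\gamma\left[(w_1\operatorname{Re}K-1)A+iw_1J\operatorname{Im}K\right].$$

The component of (16) along $z$ is

$$\tfrac i2\gamma^2A'=\tfrac12\gamma(\omega_1-kc)A+\beta\Phi .$$

This holds exactly, by (6) and $A'=-\sigma J$.

Two forcing terms of order $\varepsilon^2$ remain. The term $\Phi z'$ is cancelled by adding $\Phi z'/2\omega_1$ to the first harmonic. The term $\mathcal Q(\phi^{(1)})$ contains only second harmonics. It is cancelled by inverting $M_2-2\omega_1$, which (5) allows.

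These corrections are $O(\varepsilon^2)$ and Lipschitz in $\tau$, so their time derivatives are $O(\varepsilon^3)$. Adding them to $\phi^{(1)}$ gives a function $\phi^a$ that solves (16), with $r=r[V^a]$, up to $O(\varepsilon^3+\varepsilon^2\varpi(t))$. The time integral of this error is $O(\varepsilon^2)$.

In Duhamel form, (2)–(4) are uniquely solvable for short times by contraction in our norms. The solution continues as long as $\|\phi\|_t+\|V\|_t\le M\varepsilon$. We choose $M$ so that $\phi^{(1)}$ and $V^a$ satisfy this bound with $M/2$.

While the bound holds, (13) gives $\|r\|_t\le C\varepsilon$ and $\|r-r[V^a]\|_t\le C(\|\phi-\phi^a\|_t+\varepsilon^2)$. The propagator of $\mathcal L$ is uniformly bounded on each harmonic, so

$$\|\phi-\phi^a\|_t\le C\varepsilon^2+C\varepsilon\int_0^t\|\phi-\phi^a\|_{t'}\,dt'.$$

Hence $\|\phi-\phi^a\|_t\le C\varepsilon^2$. For small $\varepsilon$ this improves the assumed bound, which therefore holds up to $t=T/\gamma$. Returning to the laboratory frame, we have proved the following.

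**Result 1.** *Assume (5), and fix $R,T>0$. For sufficiently small $\varepsilon$, the solution of the nonlinear WK equation with data (7) exists for $0\le t\le T/\gamma$, and*

$$\sup_x\left|V(x,t)-\gamma A(\gamma t)\cos k(x-ct)\right|\le C_T\,\varepsilon^2 .\tag{17}$$

*The envelope $A$ solves (9), and depends only on $R$ and $\sigma$.*

## V. NONLINEAR LANDAU DAMPING

We now find the behaviour of $A$ for large $\tau$. The borderline unstable case $\sigma=-1$, $R=1$ is excluded. In this section, constants do not depend on $\tau$ unless indicated.

### A. A decaying solution

The zeros of $\Lambda^2$ are $i\kappa_\pm$, with $\kappa_\pm=\pm R-\sigma$. We take the branch $\Lambda\sim u$, cut along $I=[i\kappa_-,i\kappa_+]$. We also define

$$\kappa_*=\max(\kappa_+,0),\qquad q(u)=\sqrt{u^2+\kappa_*^2}\sim u .$$

Let $\mathbf N(u,\tau)$ solve $\partial_\tau\mathbf N=\mathbf B(u)\times\mathbf N$, with

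$$\mathbf N(u,0)=(u+i\sigma,\,-i\Lambda,\,-R).$$

At $\tau=0$ we have $\mathbf L=(R,0,u+i\sigma)$, and direct calculation gives

$$\mathbf N\cdot\mathbf N=\mathbf L\cdot\mathbf N=0,\qquad\mathbf L\times\mathbf N=i\Lambda\mathbf N .$$

The flow is a complex rotation, so these relations persist. Therefore $\partial_\tau\mathbf N=i\Lambda\mathbf N+(\mathbf B-\mathbf L)\times\mathbf N$. By (10), $\mathbf B-\mathbf L$ is bounded in the upper half plane for bounded $\tau$. Hence

$$|\mathbf N|\le C_\tau(1+|u|)\,e^{-\tau\operatorname{Im}u}.$$

To remove the dependence of the constant on $\tau$, we examine the boundary. For real $u$ the flow is a real rotation, and $|\mathbf N|$ is conserved.

For $u=i\kappa$, the flow acts on vectors $(X,iY,iZ)$ by

$$X'=\kappa Y,\qquad Y'=\kappa X-AZ,\qquad Z'=AY .$$

This is a real Lorentz transformation, preserving $X^2-Y^2-Z^2$. On the cut, $\mathbf L$ is timelike, with square $\Lambda^2>0$, and it is bounded by (12). The transformation maps $\mathbf L(0)$ to $\mathbf L(\tau)$. It is therefore the product of a rotation and two boosts, each boost having norm at most $C/|\Lambda|$. It follows that $|\Lambda^2\mathbf N|\le C$ on both sides of the cut.

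We apply the Phragmén-Lindelöf principle twice. First, the bounded analytic function $\mathbf F=\Lambda^2\mathbf N/(u+i)^3$ satisfies $|\mathbf F|\le C$ in the upper half plane minus $I$. Second, we consider $\mathbf Fe^{-iq\tau}$ in the upper half plane minus $(0,i\kappa_*]$. It is bounded for each $\tau$, and $q$ is real on the boundary. We obtain

$$|\Lambda^2\mathbf N(u,\tau)|\le C(1+|u|)^3e^{-\tau\operatorname{Im}q(u)}.\tag{18}$$

If $\sigma=1$ and $R\le1$, there is no cut in the upper half plane. On the real axis $|\mathbf N|^2\le2(\xi^2+2)$, so the same principle gives directly

$$|\mathbf N(u,\tau)|\le\sqrt2\,|u+i\sqrt2|\,e^{-\tau\operatorname{Im}u}.\tag{19}$$

For real $\xi$, let $\mathbf n$ be a real unit normal to $\operatorname{Re}\mathbf N$ and $\operatorname{Im}\mathbf N$. Since $\mathbf L\cdot\mathbf N=0$, a suitable orientation gives $\mathbf L=\Lambda\mathbf n+\alpha\mathbf N$. The coefficient $\alpha=\mathbf L\cdot\bar{\mathbf N}/|\mathbf N|^2$ is independent of time:

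$$\alpha=\frac{-2i\sigma R}{\zeta+\sqrt{\zeta^2-4R^2}},\qquad\zeta=\xi^2+1+R^2 .\tag{20}$$

It continues analytically to each open quadrant, where $|\alpha|\le C(1+|u|)^{-2}$. If a scalar function $h$ makes $h\Lambda$ real on the real axis, then $\mathbf P=h\mathbf L$ satisfies

$$\operatorname{Im}\mathbf P(\xi,\tau)=\operatorname{Im}(h\alpha\mathbf N).\tag{21}$$

For $R>1$, and for $\sigma=1$ with $R\le1$, we choose $h=q/\Lambda$. When $R>1$, this equals $[(u+i\kappa_+)/(u-i\kappa_-)]^{1/2}$. In both cases $h$ is bounded and analytic in the upper half plane, and $h=1-i\sigma/u+O(u^{-2})$.

By (10), $\mathbf P-\mathbf B=O(1/|u|)$ for fixed $\tau$. This function is thus the Cauchy integral of its imaginary part:

$$\mathbf P=\mathbf B+\boldsymbol{\mathcal E},\qquad\boldsymbol{\mathcal E}(u,\tau)=\frac1\pi\int\frac{\operatorname{Im}(h\alpha\mathbf N)}{\xi-u}\,d\xi .\tag{22}$$

Fix $u=i\kappa$. The real and imaginary parts of the kernel are rational in $\xi$, with poles only on the imaginary axis. We can therefore rotate the two half lines to $\arg\xi=\pi/4$ and $3\pi/4$.

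By (18) or (19), the integrands in the sectors swept are $O((1+|\xi|)^{-2}e^{-\tau\operatorname{Im}q})$. On the new rays, $\operatorname{Im}q\ge C^{-1}\min(|\xi|^2,|\xi|)$. Consequently

$$\boldsymbol{\mathcal E}(i\kappa,\tau)=O(\tau^{-1/2}).\tag{23}$$

### B. Above threshold

Let $R>1$. We compare $\mathbf P\cdot\mathbf P=u^2+\kappa_+^2$ with $\mathbf B\cdot\mathbf B=u^2+A^2$. Equations (22) and (23) give $A^2=\kappa_+^2+O(\tau^{-1/2})$.

To fix the sign, take $0<\kappa<\kappa_+$. There $X^2\ge\Lambda^2>0$ and $X(0)=R$, so $X\ge|\Lambda|$ at all times. Since $h(i\kappa)>0$ and $A+\mathcal E_1=hX$, the amplitude is eventually positive. Thus

$$A(\tau)=R-\sigma+O(\tau^{-1/2}).\tag{24}$$

### C. Below threshold

Let $\sigma=1$ and $R\le1$. Now $h=u/\Lambda$ vanishes at the origin. Letting $u=i\kappa\to0$ in (22), by dominated convergence, we get

$$A=-\frac1\pi\operatorname{Im}\int\frac{\alpha N_1}{\Lambda}\,d\xi .$$

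With $\Lambda^*(u)=\sqrt{(u-i)^2+R^2}\sim u$, equation (20) gives $\alpha/\Lambda=(i/2R)(\Lambda^*-\zeta/\Lambda)$. We close the contour in the upper half plane. Only the cut of $\Lambda^*$ contributes, and we obtain the exact formula

$$A(\tau)=\frac1{\pi R}\int_{1-R}^{1+R}\sqrt{R^2-(\kappa-1)^2}\;X_N(\kappa,\tau)\,d\kappa,\qquad X_N=-iN_1(i\kappa,\tau).\tag{25}$$

In the variables $(X,Y,Z)$, the vector $-i\mathbf N$ is real and null, and initially $X_N=\kappa+1$. It stays on the same half of the light cone, so $X_N=|\mathbf N|/\sqrt2>0$. By (19), $X_N\le(\kappa+\sqrt2)e^{-\kappa\tau}$.

For a lower bound, let $\tilde{\mathbf N}$ be the solution obtained by reversing the sign of $\Lambda$ in the initial value. Then $\mathbf N\cdot\tilde{\mathbf N}=2\Lambda^2$ is conserved, while the equations of motion give $|\tilde{\mathbf N}|\le Ce^{\kappa\tau}$. Hence $X_N\ge C^{-1}(1-R^2)e^{-\kappa\tau}$.

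Inserted in (25), these two bounds determine the decay of $A$ up to constant factors when $R<1$.

We can also compute the area $\Theta=\int_0^\infty A\,d\tau$. The upper bound in (25) gives $0<\Theta\le\frac12+\sqrt2<3\pi/2$. Since $\partial_\tau S_3=AS_2$, the function $S_3$ converges uniformly in $\xi$ to a continuous limit, whose value at $\xi=0$ is $\cos\Theta$.

By (22) and (23), $\mathbf L(i\kappa,\tau)\to\Lambda\mathbf e_3$. The Poisson integral of that limit is therefore $\sqrt{(\kappa+1)^2-R^2}-\kappa$. Letting $\kappa\to0$ gives $\cos\Theta=\sqrt{1-R^2}$, and so $\Theta=\arcsin R$.

**Result 2.** *For a Landau damped wave ($\sigma=1$), the envelope in (17) satisfies, for $\tau\ge1$,*

$$\begin{aligned}R<1:&\qquad C^{-1}\le\tau^{3/2}e^{(1-R)\tau}A(\tau)\le C,\\ R=1:&\qquad0<A(\tau)\le C\tau^{-3/2},\\ R>1:&\qquad|A(\tau)-(R-1)|\le C\tau^{-1/2}.\end{aligned}\tag{26}$$

*For $R\le1$, its area is $\int_0^\infty A\,d\tau=\arcsin R$.*

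The last identity resembles the area theorem of nonlinear optics [18]. It shows that the threshold is reached when the wave acts as a $\pi/2$ pulse on the exactly resonant atoms, and so equalizes their two populations.

## VI. INSTABILITY AND TRAPPING

For an inverted cloud with $R>1$, equation (24) already gives $A\to R+1$. Consider now a small seed, with $\sigma=-1$ and $R<1$. We choose $h=\sqrt{(u+i)^2+R^2}\sim u$, which is analytic in the upper half plane. Then $h\Lambda=|\Lambda|^2$ on the real axis, so (21) applies. Moreover,

$$\mathbf P\cdot\mathbf P=(u^2+1+R^2)^2-4R^2 .$$

For fixed $\tau$, the function $\mathbf P-u\mathbf B$ is bounded. Therefore

$$\mathbf P=u\mathbf B+\mathbf v(\tau)+\frac1\pi\int\operatorname{Im}(h\alpha\mathbf N)\left[\frac1{\xi-u}-\frac\xi{1+\xi^2}\right]d\xi ,$$

where $\mathbf v=\operatorname{Re}(\mathbf P-u\mathbf B)|_{u=i}$. Its first component vanishes, because $h(i)$ is imaginary and $X$ is real. The contour rotation that led to (23) shows that the integral is $O(\tau^{-1/2})$ at each $u=i\kappa$.

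By (11) and (12), $\mathbf P(i,\tau)$ is bounded and uniformly Lipschitz in $\tau$. Any sequence of time translates going to infinity thus has a subsequence along which $A$ and $\mathbf v$ converge locally uniformly.

The limit $\mathbf P=(uA,\,v_2,\,u^2+v_3)$ still satisfies $\partial_\tau\mathbf P=\mathbf B\times\mathbf P$, and has the same square. Comparing powers of $u$ gives $A'=-v_2$, $v_2'=-Av_3$ and $v_3=1+R^2-A^2/2$, and hence

$$A''=(1+R^2)A-\tfrac12A^3,\qquad A'^2=\tfrac14(4-A^2)(A^2-4R^2).$$

The limit is positive, because $X\ge R$ at $\kappa=1$. These equations identify it as a Jacobi elliptic function.

**Result 3.** *For an unstable wave ($\sigma=-1$) with $R>1$, the envelope tends to $R+1$. For $R<1$, every limit of its time translates is $2\,\mathrm{dn}(\tau-\tau_0\,|\,1-R^2)$ for some $\tau_0$, where $1-R^2$ is the elliptic parameter. In particular, $\limsup A=2$ and $\liminf A=2R$.*

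A small seed therefore does not saturate at a constant level. The cloud repeatedly amplifies the wave and reabsorbs it.

None of these effects requires trapped states. The trapping parameter of [4] is the ratio of the potential depth to the bounce frequency, of order $\sqrt{V_*}/k$. Here it is $O(\varepsilon^{1/2})$, far below the value $1/2$ needed for trapping. Damping is stopped instead by the Rabi cycling of resonant atoms, consistent with the oscillations observed numerically in [12].

In physical units, the critical potential and density amplitudes are

$$V_c=\hbar\gamma,\qquad\delta n_c=\frac{\hbar\gamma}{|g'(k)|}.\tag{27}$$

The classical estimate, obtained by equating the bounce frequency to $\gamma$, is $m\gamma^2/k^2$. The quantum threshold exceeds it by the large factor $\hbar k^2/m\gamma$.

For a 3D dipolar BEC without finite range corrections, $w_j$ is independent of $j$ and $\omega_2^2-4\omega_1^2=3k^4$. The second harmonic condition in (5) is then automatic.

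For a stable quasi-2D condensate with a thermal cloud, the results apply to phonons, maxons and rotons alike, except where $g'(k)=0$ or $\omega_2=2\omega_1$.

The choice $Q=0$ and $w_j=\omega_p^2/(jk)^2$ gives the same results for Langmuir waves in a cold quantum plasma with a dilute warm component.

## VII. CONCLUSIONS

We have extended the wave-kinetic theory of quantum Landau damping to waves of finite amplitude. The linear rate $\gamma$ fixes the whole nonlinear evolution of the envelope, and the linear law is recovered for $V_*\ll\hbar\gamma$. Below the threshold $V_*=\hbar\gamma$, the asymptotic damping rate is $\gamma-V_*/\hbar$. Above it, the wave loses exactly $\hbar\gamma$ of its potential amplitude. Dipolar forces and quantum fluctuations enter the envelope only through $\gamma$.

These statements concern the collisionless model (1), for plane periodic waves, with the limit $\varepsilon\to0$ taken before $\gamma t\to\infty$. We have not described arbitrarily late times at fixed $\varepsilon$, when multi-phonon resonances may act, nor the effect of sideband or transverse perturbations.
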